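\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\hg}{\hat g}

\title{Metric signature change under the Ricci flow without maximal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The round sphere collapses under the Ricci flow at a finite value $\lambda_0$ of the flow parameter, and its line element is known to continue analytically to Anti-de Sitter space. We prove that this continuation needs no symmetry. In every dimension $d\ge3$, every Ricci flow that shrinks to a round point continues holomorphically around $\lambda_0$. It emerges as a complex solution that approaches Anti-de Sitter space on a region whose radius, in curvature units, grows like $(d-1)^{-1}\log(1/|\lambda-\lambda_0|)$. This coefficient is optimal for the holomorphic extension. We find a necessary and sufficient condition for the emerging metric to be real, and show that it fails for an open dense set of initial metrics, because the normalized volume branches at $\lambda_0$. Real signature changes of non-Einstein metrics do occur: for all non-round left-invariant metrics on $S^3$, and for an infinite-dimensional family of local solutions in each dimension.
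\end{abstract}

\section{Introduction}

Hamilton's Ricci flow \cite{Ham} deforms a metric by its Ricci tensor, and DeTurck's modification \cite{DeT} makes it a parabolic system. Many closed manifolds shrink under the flow to a point, becoming round as they do so. This happens for $3$-manifolds of positive Ricci curvature \cite{Ham}, for metrics with positive curvature operator \cite{BW}, and for strictly $1/4$-pinched metrics \cite{BS}. The Riemannian flow ends there.

In \cite{CHO}, Cartas-Fuentevilla, Herrera-Aguilar and Olvera-Santamar\'ia wrote the maximally symmetric solutions in a proper radial coordinate and continued them past the singular value $\lambda_0$. The curvature changes sign, and the static line element changes signature: the sphere becomes Anti-de Sitter (AdS) space. In \cite{Lif1,Lif2} the Hamilton-DeTurck flow was subsequently applied to Lifshitz metrics. These works rely on a symmetric ansatz.

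Without symmetry, much is known before the singularity. The flow is analytic in space \cite{Ban} and in the flow parameter \cite{Kot,Shao}. In \cite{CL} it was shown that the rescaled metric approaches the round sphere at the optimal rate $(\lambda_0-\lambda)^{2/(d-1)}$, and in \cite{Li} the leading term was determined for general compact shrinking solitons. These results concern $\lambda<\lambda_0$. The idea of passing a blow-up through complex time goes back to Masuda \cite{Mas}, who treated nearly constant solutions of $u_t=\Delta u+u^2$ and found that the two detours disagree unless the solution is constant in space; see also \cite{Stu,TLJO}. We know of no corresponding theorem for the Ricci flow.

Our motivation is to decide whether the transition of \cite{CHO} survives when the symmetry is dropped. Complex time alone cannot settle this. The AdS space lies inside the complexified sphere and reaches arbitrarily far from the real one, so we must also control the flow at large imaginary distances.

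We begin in $3d$, where all left-invariant metrics undergo a real signature change. We then take an arbitrary flow that shrinks to a round point in dimension $d\ge3$. We extend it to complex time and to growing complex neighbourhoods of the sphere (Theorem \ref{T1}), and deduce that it emerges close to AdS, with an exact criterion for being real (Theorem \ref{T2}). For generic initial data the criterion fails and the growth rate of our neighbourhoods is optimal (Theorem \ref{T3}). Finally we construct real local transitions in all dimensions.

\section{3d non-Einstein solution to the Ricci flow}\label{S2}

We first fix notation for all $d\ge3$. The Ricci flow and the Hamilton-DeTurck flow are
\begin{equation}\label{flows}
\partial_\lambda g=-2\Ric(g),\qquad \partial_\lambda G=-2\Ric(G)+\Lie_VG .
\end{equation}
Both make sense for complex metrics and complex $\lambda$. In the variables
\[
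\ell^2=2(d-1)(\lambda_0-\lambda),\qquad \ell=e^{-(d-1)\tau},\qquad \gamma(\tau)=g(\lambda)/\ell^2,
\]
the first equation becomes
\begin{equation}\label{norm}
\partial_\tau\gamma=-2\Ric(\gamma)+2(d-1)\gamma .
\end{equation}
One turn of $\lambda$ around $\lambda_0$ changes $\tau$ by $\pm i\pi/(d-1)$. A flow on $S^d$ \emph{shrinks to a round point} if $\gamma(\tau)$ converges smoothly, as $\tau\to\infty$, to a metric of curvature one. After a fixed diffeomorphism the limit is the standard metric $\hg$. Flows on quotients of $S^d$ are included by lifting them.

The metric $\hg=dx\cdot dx$ extends holomorphically to the complex sphere $X=\{x\in\mathbb C^{d+1}:x\cdot x=1\}$. Fix $0\le k\le d-1$. For $\theta\in S^k$, $\vartheta\in S^{d-k-1}$ and $\rho\ge0$ put
\[
\Phi_\ell(\theta,\rho\vartheta)=\Big(\cos\frac\rho\ell\;\theta,\ \sin\frac\rho\ell\;\vartheta\Big)\in X,
\qquad G_\ell=\ell^2\,\Phi_\ell^*\gamma(\tau).
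\]
This is a metric wherever $\gamma$ extends holomorphically and $d\Phi_\ell$ is nondegenerate. The latter holds everywhere if $\ell$ is not real, and for $\rho<\pi\ell/2$ if $\ell>0$. Since $\Phi_\ell$ is $\Phi_1$ composed with the dilation $\rho\mapsto\rho/\ell$, the metric $G_\ell$ solves the second equation in (\ref{flows}) with
\begin{equation}\label{V}
V=\frac{\rho}{2(\lambda_0-\lambda)}\,\partial_\rho ,
\end{equation}
the DeTurck field of \cite{CHO}. For $\gamma=\hg$ we get
\[
\hat G_\ell=\ell^2\cos^2(\rho/\ell)\,d\theta^2+d\rho^2+\ell^2\sin^2(\rho/\ell)\,d\vartheta^2 .
\]
For $\lambda>\lambda_0$ we have $\ell=\pm ib$ with $b=\sqrt{2(d-1)(\lambda-\lambda_0)}$, and
\begin{equation}\label{AdS}
\hat G_{\pm ib}=-b^2\cosh^2(\rho/b)\,d\theta^2+d\rho^2+b^2\sinh^2(\rho/b)\,d\vartheta^2 .
\end{equation}
This metric has signature $(d-k,k)$ and curvature $-1/b^2$. The cases $k=0$ (hyperbolic space) and $k=1$ (AdS) are those of \cite{CHO}.

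Let $\sigma$ be the reflection that changes the sign of the last $d-k$ coordinates. Then $\Phi_{-\ell}=\sigma\circ\Phi_\ell$, and Schwarz reflection gives
\begin{equation}\label{conj}
\overline{G_{ib}}=G_{-ib}.
\end{equation}
In particular, if $\gamma$ is $\sigma$-invariant and holomorphic in $\ell^2$ at $0$, then $G_\ell$ is even in $\ell$ and real on both sides of $\lambda_0$.

Now take $d=3$, $k=1$, and regard $S^3$ as the unit quaternions. After an automorphism, a left-invariant metric is diagonal in the standard left-invariant coframe, $\gamma=\sum A_j\omega_j^2$. Equation (\ref{norm}) reads
\[
\partial_\tau A_1=4A_1-4\,\frac{A_1^2-(A_2-A_3)^2}{A_2A_3},
\]
together with its cyclic permutations. Every left-invariant flow shrinks to a round point \cite{IJ}, so $u=(A_j-1)_j$ tends to zero. It satisfies $\partial_\tau u=Mu+O(|u|^2)$, where $M$ is symmetric with eigenvalues $4,-8,-8$. The stable manifold theorem gives $u=O(e^{-7\tau})$.

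The system is holomorphic near $u=0$. For large real $\tau$ and $|y|\le\pi$ we therefore have $u(\tau+iy)=e^{iyM}u(\tau)+O(|u(\tau)|^2)$. Since $e^{i\pi M/2}$ is the identity,
\[
w(\tau)=u(\tau+i\pi/2)-u(\tau)=O(e^{-14\tau}).
\]
But $w$ is a difference of two small solutions, so $|\partial_\tau w|\le9|w|$ for large $\tau$. This forces $w=0$. Thus $u$ is a bounded single-valued function of $\ell^2=e^{-4\tau}$, and it is holomorphic at $\ell^2=0$.

The forms $\omega_j$ extend to all of $X=SL(2,\mathbb C)$. The reflection $\sigma$ is conjugation by the first imaginary quaternion unit, so it fixes $\omega_1$ and reverses $\omega_2,\omega_3$. Hence $\eta_1=\Phi_{ib}^*\omega_1$ and $\eta_{2,3}=-i\Phi_{ib}^*\omega_{2,3}$ are real. They form a left-invariant coframe on the image of $\Phi_{ib}$, which is the group $SU(1,1)$. We have obtained the following.

\begin{proposition}\label{P1}
Every left-invariant Ricci flow on $S^3$ continues, for $\lambda$ in an interval beyond $\lambda_0$, to the real Lorentzian solution
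\[
G=b^2\big(-A_1\eta_1^2+A_2\eta_2^2+A_3\eta_3^2\big)
\]
on the whole of $SU(1,1)$. The $A_j$ are convergent real power series in $\lambda-\lambda_0$ with constant term $1$.
\end{proposition}

By analyticity this solution is Einstein only if the original flow is round. Analytic continuation between squashed spheres and warped Lorentzian spaces is familiar for a fixed metric (see for example \cite{Ann}). What matters here is that the flow is single-valued at $\lambda_0$, which we deduced from the arithmetic of the eigenvalues.

\section{Solution in $d\ge3$ dimensions without symmetry}\label{S3}

Throughout, $J$ denotes the generator of unit-speed rotations of a real $2$-plane in $\mathbb R^{d+1}$. A \emph{complex rotation of size $r$} is a product of factors $e^{\zeta_jJ_j}$ with $\sum|\Im\zeta_j|\le r$. We use the tubes
\[
T_r=\{x\in X:|\Im x|<\sinh r\}.
\]
On $X$ the vectors $\Re x$ and $\Im x$ are orthogonal and $|\Re x|^2-|\Im x|^2=1$. So every point of $T_r$ is $e^{ir'J}x_0$ with $x_0\in S^d$ and $0\le r'<r$. Along the flow of $iJ$ the rate of change of $|\Im x|$ is at most $|\Re x|$, so a rotation of size $r$ maps $T_{r'}$ into $T_{r+r'}$. We fix $\varepsilon\in(0,1)$, and constants may depend on it.

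We will construct solutions near $\hg$ in a convenient gauge, extend them, remove the gauge, and show that they account for every flow that shrinks to a round point.

For a metric $\hg+h$ with Christoffel symbols $\Gamma$, let
\[
W_0^\mu=(\hg+h)^{\alpha\beta}\big(\Gamma^\mu_{\alpha\beta}-\hat\Gamma^\mu_{\alpha\beta}\big),
\qquad W=W_0+\operatorname{grad}(\pi_1\tr h).
\]
The trace and gradient refer to $\hg$, and $\pi_1$ projects onto spherical harmonics of degree one. The extra term damps the unstable gauge modes. Adding $\Lie_W(\hg+h)$ to the right side of (\ref{norm}) gives the rotation-invariant equation
\begin{equation}\label{gauge}
\partial_sh=Lh+N(h),\qquad Lh=\Delta_Lh+2(d-1)h-2(\pi_1\tr h)\hg ,
\end{equation}
where $s$ is a translate of $\tau$ and $\Delta_L$ is the Lichnerowicz Laplacian of $\hg$. The remainder $N$ consists of $\Lie_{\operatorname{grad}\pi_1\tr h}h$ and of contractions $h*\nabla^2h$, $\nabla h*\nabla h$ and $h*h$, with coefficients holomorphic in $h$. Fix $m=d+3$. The Sobolev space $H^{m-1}$ is an algebra, so for $h$ small in $H^m$
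\begin{equation}\label{N}
\|N(h)\|_{H^{m-1}}\le C\|h\|_{H^m}\|h\|_{H^{m+1}},
\end{equation}
with the corresponding estimate for differences.

We recall the decomposition of complex symmetric $2$-tensors on $S^d$ into orthogonal spaces $E_n$ of harmonics of degree $n$ \cite{Bou,HT}. For $n=0,1$ the space $E_n$ consists of the tensors $f\hg$, with $f$ a spherical harmonic of degree $n$. For $n\ge2$ it has scalar, vector and transverse traceless parts, on which $-\Delta_L$ equals, respectively,
\[
n(n+d-1),\qquad n(n+d-1)+d-2,\qquad n(n+d-1)+2(d-1).
\]
The dimension of $E_n$ grows polynomially. Its elements are restrictions of polynomial tensors, so they extend holomorphically to $X$. The highest weight of each irreducible summand has first entry $n$. Thus the skew-adjoint operator $\Lie_J$ has eigenvalues $iq$ with $|q|\le n$ on $E_n$, and $q=n$ occurs in every summand.

It follows that $L=2(d-1)$ on $E_0$ and $L=-(d+2)$ on $E_1$. For $n\ge2$ the eigenvalues $-\kappa$ of $L$ on $E_n$ satisfy $\kappa\ge n^2+(n-2)(d-1)\ge2n$. Hence $E_0^\perp$ has an orthonormal basis of joint eigenvectors of $L$ and $\Lie_J$ with
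\begin{equation}\label{gap}
\kappa\ge4,\qquad |q|\le\kappa/2 .
\end{equation}
Moreover $\kappa\ge5$ except on the scalar part of $E_2$.

We now use the parameter method of \cite{Ang}, applied to the Ricci flow in \cite{Shao}. The bound (\ref{gap}) allows the parameters to be large, and this will give the optimal radius. Let $P$ be the projection onto $E_0^\perp$, and consider for $s\ge0$ the problem
\begin{equation}\label{param}
\partial_su=(aL+\zeta\Lie_J)u+aN(u),\qquad Pu(0)=v .
\end{equation}
The parameters range over the convex domain
\[
\tfrac12<\Re a<2,\quad|\Im a|<2,\quad|\Re\zeta|<1,\quad
\delta:=(4-\varepsilon)\Re a-2|\Im\zeta|>0 .
\]
We use the norms
\[
\|u\|_\delta=\|e^{\delta s}u\|_{L^2(0,\infty;H^{m+1})}+\|e^{\delta s}\partial_su\|_{L^2(0,\infty;H^{m-1})},
\]
which control $\sup_se^{\delta s}\|u(s)\|_{H^m}$.

On a joint eigenvector, the linear problem with a source $F$ is $u'+\mu u=F$, where $\mu=a\kappa-i\zeta q$. By (\ref{gap}), $|\mu|\le C\kappa$ and
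\[
\Re\mu-\delta\ \ge\ (\kappa-4)\big(\Re a-\tfrac12|\Im\zeta|\big)+\varepsilon\Re a\ \ge\ \varepsilon\kappa/8 .
\]
Young's inequality gives
\[
\kappa\|e^{\delta s}u\|_{L^2}+\|e^{\delta s}u'\|_{L^2}\le C\big(\|e^{\delta s}F\|_{L^2}+\kappa^{1/2}|u(0)|\big).
\]
On $E_0$ the only square-integrable solution is $-\int_s^\infty e^{2(d-1)a(s-s')}F(s')\,ds'$, which obeys a bound of the same kind without the initial term. Multiply by $\kappa^{(m-1)/2}$ and sum the squares. We find that the linear problem has a unique solution, with
\begin{equation}\label{lin}
\|u\|_\delta\le C\big(\|v\|_{H^m}+\|e^{\delta s}F\|_{L^2(0,\infty;H^{m-1})}\big)
\end{equation}
uniformly in $a,\zeta,J$. The same holds with $\delta$ replaced by $0$.

By (\ref{N}) and (\ref{lin}), the contraction principle solves (\ref{param}) for all small $v\in PH^m$, with $\|u_{a,\zeta}\|_\delta\le C\|v\|_{H^m}$. The solution is unique in a fixed small ball of the norm $\|\cdot\|_0$. In that norm it is holomorphic in $(a,\zeta,v)$, because the contraction is. The function $h=u_{1,0}$ solves (\ref{gauge}), and
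\begin{equation}\label{graph}
h(s)=e^{sL}v+O(\|v\|^2),\qquad h(0)=v+\beta(v)\hg ,
\end{equation}
with $\beta$ analytic and $\beta(v)=O(\|v\|^2)$. From now on $v$ is real and smooth. Then $h$ is real by uniqueness and smooth by parabolic regularity.

For real $a$ and $\zeta$, rotation invariance and uniqueness give $u_{a,\zeta}(s)=(e^{s\zeta J})^*h(as)$. Taking $\zeta=0$, we see that $h(as)=u_{a,0}(s)$ defines a holomorphic extension $h(z)$ to the sector $|\Im z|<2\Re z$. The definitions for different $s$ agree by the identity theorem. Let $h_n$ be the component of $h$ in $E_n$. The identity theorem also shows that, for all parameters, the $E_n$ component of $u_{a,\zeta}(s)$ is $e^{s\zeta\Lie_J}h_n(as)$.

Set $\Re a=1$, $z=as$ and
\[
p=(2-\varepsilon/2)\Re z .
\]
The choice $\zeta=0$ gives $\|h(z)\|_{H^m}\le Ce^{-2p}$. Letting $\zeta\to-i(2-\varepsilon/2)$ gives $\|Q_Jh_n(z)\|_{L^2}\le Ce^{-np}$, where $Q_J$ is the orthogonal projection of $E_n$ onto the eigenspace $q=n$. By Schur's lemma, the average of $Q_J$ over all $J$ acts on each irreducible summand as a scalar, and this scalar is at least $1/\dim E_n$. The two bounds therefore combine to
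\[
\|h_n(z)\|_{L^2}\le C(\dim E_n)^{1/2}\,e^{-p\max(n,2)} .
\]
A rotation $A$ of size $r$ has operator norm at most $e^{nr}$ on $E_n$. On $E_n$ each $C^j$ norm is bounded by a power of $1+n$ times the $L^2$ norm. So $\sum h_n(z)$ converges locally uniformly on $T_p$ to a tensor holomorphic in $(z,x)$, and
\begin{equation}\label{hA}
\|A^*h(z)\|_{C^j(S^d)}\le C_je^{2r-2p}\qquad(r\le p-1).
\end{equation}

Next we remove the gauge. For $S>0$, integrate $\partial_z\varphi=-W\circ\varphi$ backwards along the horizontal segment from $z+S$ to $z$, starting at the identity. Call the result $\varphi_z^S$. Let $A$ have size $r\le p-C_0$, with $C_0$ a large constant. The map $A^{-1}\varphi^S_zA$ is generated by the holomorphic field $W(A^*h)$. Apply (\ref{hA}) to $AB$, where $B$ has size $1$. It shows that at time $z+s'$ this field is $O(e^{2r-2p-3s'})$ on $T_1$.

The maps $A^{-1}\varphi^S_zA$ are therefore defined on $T_{1/2}$. By the Cauchy and Gronwall inequalities they converge uniformly there as $S\to\infty$, and the limit is $\mathrm{id}+O(e^{2r-2p})$. The resulting $\varphi_z=\lim\varphi_z^S$ does not depend on $A$, is holomorphic in $(z,x)$, and satisfies $\partial_z\varphi_z=-W\circ\varphi_z$. Thus
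\[
\tilde\gamma(z)=\varphi_z^*\big(\hg+h(z)\big)
\]
solves (\ref{norm}), and $\tilde\gamma-\hg$ obeys (\ref{hA}) for $r\le p-C_0$. For real $z$ we may continue $\varphi_z$ down to $z=0$ as a diffeomorphism of $S^d$.

It remains to match a given flow. Let $(1+\alpha)\hg+v_0$, with $v_0\perp\hg$, be a smooth metric close to $\hg$ in $H^m$. By the implicit function theorem, the equation
\begin{equation}\label{scale}
c(1+\alpha)-1=\beta(cv_0)
\end{equation}
has a solution $c$ near $1$, depending analytically on the metric. By (\ref{graph}), $c$ times this metric is $\hg+h(0)$ for $v=cv_0$.

Suppose $\gamma(\tau)\to\hg$, and apply this to $\gamma(\tau_0)$ with $\tau_0$ large. Then $\tilde\gamma(0)=c\,\varphi_0^*\gamma(\tau_0)$. The unnormalized Ricci flows starting from $\tilde\gamma(0)$ and from $\gamma(\tau_0)$ both have lifespan $1/(2(d-1))$, since both normalized flows converge to $\hg$. Multiplying a metric by $c$ multiplies its lifespan by $c$, so $c=1$. Uniqueness of the Ricci flow gives $\tilde\gamma(s)=\varphi_0^*\gamma(\tau_0+s)$. Letting $s\to\infty$ shows that $\varphi_0$ is an isometry of $\hg$, so our estimates hold for $\gamma$ itself. Finally put $z=\tau-\tau_0$, and note that $(2-\varepsilon)\Re\tau\le p-C_0$ for large $\Re\tau$. We have proved the following.

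\begin{theorem}\label{T1}
Let a Ricci flow on $S^d$, $d\ge3$, shrink to a round point, and let $0<\varepsilon<1$. There is $\tau_\varepsilon$ such that $\gamma$ extends to a nondegenerate holomorphic solution of (\ref{norm}) on
\[
\Re\tau>\tau_\varepsilon,\qquad|\Im\tau|<\Re\tau,\qquad x\in T_{(2-\varepsilon)\Re\tau}.
\]
For every $j$ and every complex rotation $A$ of size $r<(2-\varepsilon)\Re\tau$,
\begin{equation}\label{main}
\|A^*\gamma(\tau)-\hg\|_{C^j(S^d)}\le C_j\,e^{2r-(4-\varepsilon)\Re\tau}.
\end{equation}
\end{theorem}

\section{Signature change in $d$ dimensions}

Let $\lambda$ describe a small half circle around $\lambda_0$, above or below it. Then $|\ell|=b$ is constant, $\Re\tau=(d-1)^{-1}\log(1/b)$ is large, and $|\Im\tau|\le\pi/(2(d-1))$. Theorem \ref{T1} applies along the whole path.

We have $\Phi_\ell(\theta,\rho\vartheta)=A(\theta,0)$, where $A=e^{(\rho/\ell)J}$ and $J$ rotates $(\theta,0)$ towards $(0,\vartheta)$. This rotation has size $\rho/b$. Choose orthonormal bases $e_\alpha$ of $T_\theta S^k$ and $e'_\alpha$ of $T_\vartheta S^{d-k-1}$. The differential of $\Phi_\ell$ maps the frame
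\[
\partial_\rho,\qquad \frac{e_\alpha}{\ell\cos(\rho/\ell)},\qquad\frac{e'_\alpha}{\ell\sin(\rho/\ell)}
\]
to $\ell^{-1}A$ applied to a real orthonormal frame at $(\theta,0)$. So the components of $G_\ell-\hat G_\ell$ in this frame are those of $A^*\gamma-\hg$ at $(\theta,0)$, and (\ref{main}) bounds them. The case $j=2$ bounds the curvature. For $\ell=\pm ib$ the frame is, up to factors $\pm i$, the natural orthonormal frame of (\ref{AdS}).

We now ask when the result is real. By (\ref{conj}) this means $G_{ib}=G_{-ib}$. The values $\ell=ib$ and $\ell=-ib$ correspond to two values $\tau$ and $\tau+i\pi/(d-1)$, and $\Phi_{-ib}=\sigma\circ\Phi_{ib}$. Thus reality says that $\gamma(\tau)$ and $\sigma^*\gamma(\tau+i\pi/(d-1))$ have the same pullback under $\Phi_{ib}$. The image of $\Phi_{ib}$ is totally real and of dimension $d$, so a holomorphic tensor on a tube is determined by this pullback. Using the identity theorem in $\tau$ as well, we arrive at the following statement.

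\begin{theorem}\label{T2}
Let a Ricci flow on $S^d$, $d\ge3$, shrink to a round point. Let $0\le k\le d-1$ and $0<\varepsilon<1$. For all small $b$, the solution $G_\ell$ of the Hamilton-DeTurck flow with the field (\ref{V}) continues along either half circle around $\lambda_0$, on the region
\[
\rho<\frac{2-\varepsilon}{d-1}\;b\log\frac1b .
\]
On this region, in the natural orthonormal frame of (\ref{AdS}),
\[
|G_{\pm ib}-\hat G_{ib}|+b^2\,|\mathrm{Rm}(G_{\pm ib})-\mathrm{Rm}(\hat G_{ib})|
\le Ce^{2\rho/b}\,b^{\frac{4-\varepsilon}{d-1}}\le C\,b^{\frac{\varepsilon}{d-1}} .
\]
In particular $\Re G_{\pm ib}$ has signature $(d-k,k)$, and for $k=1$ the solution approaches AdS as $\lambda\downarrow\lambda_0$. The two continuations are complex conjugate. They are real for all small $b$ if and only if
\begin{equation}\label{real}
\gamma\Big(\tau+\frac{i\pi}{d-1}\Big)=\sigma^*\gamma(\tau)\qquad\text{for all large }\tau.
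\end{equation}
\end{theorem}

Condition (\ref{real}) makes $\gamma$ a bounded single-valued function of $\ell$. It is therefore equivalent to a convergent expansion $\gamma=\sum_{j\ge0}\ell^j\gamma_j$ with $\sigma^*\gamma_j=(-1)^j\gamma_j$.

The opposite transition in \cite{CHO}, from Lorentzian de Sitter space to hyperbolic space, is also covered. Take $k=1$ and $\theta=(\cosh t,i\sinh t)$. This adds a rotation of size $|t|$, so the estimate holds with $\rho/b$ replaced by $\rho/b+|t|$, both in the region and in the bound.

\section{The solution for generic initial data}

Let $\mathcal O$ be the set of smooth metrics on $S^d$ whose flow shrinks to a round point, with the $C^\infty$ topology. We attach two quantities to each such flow.

The first is the normalized volume $\mathcal V(\tau)=\Vol(S^d,\gamma(\tau))=\ell^{-d}\Vol(g(\lambda))$. It is holomorphic by Theorem \ref{T1}. Condition (\ref{real}), for any $k$ and any choice of the great sphere $S^k$, implies
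\begin{equation}\label{per}
\mathcal V\big(\tau+i\pi/(d-1)\big)=\mathcal V(\tau).
\end{equation}
This says that $\mathcal V$ is single-valued around $\lambda_0$. Let $Z_1\subset\mathcal O$ be the set where (\ref{per}) holds for all large $\tau$.

The second is the leading term of the scalar curvature $R$. By (\ref{N}), $e^{6s}N(h)$ lies in $L^2(0,\infty;H^{m-1})$. Let $\Pi$ project onto the eigenspace $\kappa=4$. On all other modes the linear estimate holds with weight $9/2$, so
\[
h(s)=e^{-4s}B(v)+O(e^{-9s/2}),\qquad B(v)=\Pi v+\int_0^\infty e^{4s}\,\Pi N(h(s))\,ds ,
\]
in $H^m$. The map $B$ is analytic and $B(v)=\Pi v+O(\|v\|^2)$. Hence
\[
f_2=\lim_{\tau\to\infty}e^{4\tau}\big(R(\gamma(\tau))-d(d-1)\big)
\]
exists. Up to a positive factor and an isometry it equals $R'(B(v))$, where $R'$ is the linearized scalar curvature at $\hg$. By equivariance it is a spherical harmonic of degree two. Let $Z_2\subset\mathcal O$ be the set where $f_2=0$.

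We claim that $Z_1$ and $Z_2$ are closed and nowhere dense. We first show that neither contains a neighbourhood of $\hg$. Take $v=\nu f\hg$, with $\nu$ small and $f\ne0$ a real spherical harmonic of degree $n\ge2$. Then
\[
h(z)=\nu e^{-\kappa z}f\hg+O(\nu^2),\qquad\kappa=n(n+d-1)-2(d-1).
\]
We have
\begin{equation}\label{Rlin}
R'(f\hg)=-(d-1)(\Delta f+d\,f).
\end{equation}
For $n=2$ this is $(d-1)(d+2)f\neq0$, which settles $Z_2$.

For $Z_1$, let $\mathcal S=\int R\,d\mathrm{vol}$. Equation (\ref{norm}) gives $\mathcal S=d(d-1)\mathcal V-\partial_\tau\mathcal V$. So (\ref{per}) implies the same periodicity for the normalized Einstein-Hilbert action $\mathcal E=\mathcal S/\mathcal V^{(d-2)/d}$. The round metric is a critical point of $\mathcal E$, and the second variation in the direction $f\hg$ is a positive multiple of $\int(|\nabla f|^2-d\,f^2)$ \cite[Ch.~4]{Bes}. This is positive for $n\ge2$. Thus, for each fixed $z$ in the sector,
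\[
\mathcal E(\hg+h(z))=\mathcal E(\hg)+c_f\,\nu^2e^{-2\kappa z}+O(\nu^3),\qquad c_f>0 .
\]
Periodicity for all small $\nu$ requires that $d-1$ divide $\kappa$. For $n=2$ we have $\kappa=4$, and for $n=3$ we have $\kappa=(d-1)+9$. Since $d-1\ge2$ cannot divide both $4$ and $9$, the set $Z_1$ contains no neighbourhood of $\hg$. By invariance under diffeomorphisms and scaling, no round metric is interior to $Z_1$ or $Z_2$.

We spread this conclusion over $\mathcal O$ by analyticity. Fix $g_*\in\mathcal O$. Choose $\lambda_1$ so that $g_*(\lambda_1)$, after a fixed scaling and diffeomorphism, is close to $\hg$ in $H^m$. The Ricci-DeTurck flow on $[0,\lambda_1]$ with background $g_*(\lambda)$ depends analytically on its initial value in $H^m$. This follows from the analytic implicit function theorem in the finite-interval versions of the spaces of Section \ref{S3}, because its linearization is a parabolic system with smooth coefficients.

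Combining this with (\ref{scale}), we obtain a convex neighbourhood $U$ of $g_*$ and an analytic map $g_0\mapsto v(g_0)$ on $U$. After $\lambda_1$, the flow of $g_0$ agrees, up to scaling and diffeomorphisms, with the solution constructed from $v(g_0)$. In particular $\mathcal O$ is open. In $U$, the sets $Z_1$ and $Z_2$ are defined by the vanishing of the analytic functions
\[
\Vol\Big(\hg+h\big(s+\tfrac{i\pi}{d-1}\big)\Big)-\Vol\big(\hg+h(s)\big)\quad(s\ge1)
\qquad\text{and}\qquad R'(B(v)),
\]
respectively. So each $Z_j$ is closed in $\mathcal O$. If $Z_j$ contains a nonempty open subset of $U$, then it contains $U$, by analyticity along segments. The interior of $Z_j$ is therefore both open and closed in $\mathcal O$. Every metric of $\mathcal O$ is joined within $\mathcal O$ to a round metric by its own rescaled flow, and round metrics are not interior points. Hence the interior is empty, as claimed.

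Finally suppose $f_2\ne0$. By the averaging argument of Section \ref{S3}, there are a generator $J$ and a harmonic $Y$ of degree two with $\Lie_JY=2iY$ and $\langle f_2,Y\rangle\ne0$. If $R=R(\gamma(\tau))$ extends holomorphically to $T_{\omega\tau}$, then
\[
\langle R\circ e^{\zeta J},Y\rangle=e^{2i\zeta}\langle R,Y\rangle
=e^{2i\zeta-4\tau}\big(\langle f_2,Y\rangle+o(1)\big)
\]
holds for real $\zeta$, and hence for $|\Im\zeta|<\omega\tau$. Letting $\zeta\to-i\omega\tau$ gives a lower bound for $\sup|R|$. This completes the proof of the following.

\begin{theorem}\label{T3}
For $d\ge3$ there is an open dense subset of $\mathcal O$ on which both of the following hold.
\begin{enumerate}
\item[(a)] The function $(\lambda_0-\lambda)^{-d/2}\Vol(g(\lambda))$ has a branch point at $\lambda_0$. The reality condition (\ref{real}) fails for every $k$ and every choice of $S^k\subset S^d$.
\item[(b)] The constant $2$ in the tube radius of Theorem \ref{T1} is optimal. For $\omega>2$ and large real $\tau$, either $R(\gamma(\tau))$ has no holomorphic extension to $T_{\omega\tau}$, or
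\[
\sup_{T_{\omega\tau}}|R(\gamma(\tau))|\ge c\,e^{(2\omega-4)\tau},
\]
with $c>0$ independent of $\tau$.
\end{enumerate}
\end{theorem}

\section{Real solutions by choosing a different ansatz}

The obstruction just found comes from the discrete spectrum of the closed sphere. It disappears if we work near a point $x_0\in S^k$ and assume from the start that the metric is holomorphic in $\chi=\ell^2$. In the local gauge $W_0$, the equation for $\hg+h$ is
\begin{equation}\label{CK}
-2(d-1)\chi\,\partial_\chi h=-2\Ric(\hg+h)+2(d-1)(\hg+h)+\Lie_{W_0}(\hg+h).
\end{equation}
Its only second derivatives are in $(\hg+h)^{\alpha\beta}\nabla_\alpha\nabla_\beta h$. The $\sigma$-invariant hypersurface $\Sigma=\{x_{d+1}=0\}$ is therefore noncharacteristic, even at $\chi=0$.

Let $f$ be a real analytic $\sigma$-invariant function near $x_0$ with
\begin{equation}\label{Helm}
\Delta f+4(d-1)f=0 .
\end{equation}
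These functions form an infinite-dimensional space. Indeed, by the Cauchy-Kovalevskaya theorem we may prescribe any invariant analytic $f|_\Sigma$, with zero normal derivative.

Apply the same theorem to (\ref{CK}), with $\chi$ as a tangential variable and with the Cauchy data of $\chi f\hg$ on $\Sigma$. We obtain a solution holomorphic near $(\chi,x)=(0,x_0)$. By uniqueness it is real at real points, is $\sigma$-invariant, and vanishes at $\chi=0$. Its coefficient of $\chi$ is annihilated by $\Delta_L+4(d-1)$ and has the Cauchy data of $f\hg$. By (\ref{Helm}) and uniqueness, $h=\chi f\hg+O(\chi^2)$.

The field $W_0/\chi$ is holomorphic, so we can solve
\[
\partial_\chi\varphi=\frac{W_0\circ\varphi}{2(d-1)\chi},\qquad\varphi|_{\chi=0}=\mathrm{id}.
\]
Then $\gamma=\varphi^*(\hg+h)$ solves (\ref{norm}). It is $\sigma$-invariant, holomorphic in $\ell^2$, and equal to $\hg$ at $\ell=0$. The observation after (\ref{conj}) shows that $G_\ell$ is real, and it has the signature of $\hat G_\ell$ for small $|\ell|$. Its scalar curvature follows from (\ref{Rlin}) and (\ref{Helm}).

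\begin{proposition}\label{P2}
Let $d\ge3$ and $0\le k\le d-1$. For each $f$ as above there is a real solution of the Hamilton-DeTurck flow with the field (\ref{V}), defined for $\theta$ near $x_0$, $\rho<c|\ell|$ and $0<|\lambda-\lambda_0|<c$, for some $c>0$. It is Riemannian before $\lambda_0$ and continues analytically to signature $(d-k,k)$ after $\lambda_0$. Its scalar curvature is
\[
R(G_\ell)=\frac{d}{2(\lambda_0-\lambda)}+(d-1)(3d-4)\,f\circ\Phi_\ell+O(|\lambda-\lambda_0|).
\]
In particular it is not Einstein when $f\ne0$.
\end{proposition}

\section{Discussion}

The passage from the sphere to AdS found in \cite{CHO} persists, as a holomorphic continuation, for every Ricci flow that shrinks to a round point. The same DeTurck field serves in all cases. The curvature blows up at $\lambda_0$ and returns with the opposite sign to leading order. The AdS approximation holds out to $(2-\varepsilon)(d-1)^{-1}\log(1/b)$ curvature radii, so the rescaled solutions exhaust AdS as $\lambda\downarrow\lambda_0$.

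Reality of the emerging metric is exceptional. For generic initial data the two ways around the singularity lead to different, complex conjugate solutions. The branching is visible in the volume of the original flow, so it does not come from the choice of coordinates. Propositions \ref{P1} and \ref{P2} show that real transitions nevertheless extend well beyond Einstein metrics.

Two questions remain open. Theorem \ref{T3}(b) concerns the full complex tube, and we have not determined how far a given solution extends along a particular AdS slice. Also, for $d\ge4$ our real non-Einstein examples are local, and we do not know whether a non-round flow on the closed sphere can satisfy (\ref{real}).

\end{document}
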